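\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ulim}{\operatorname{lim^{*}}}
\numberwithin{equation}{section}

\title{The Gonchar--Rakhmanov--Stahl theorem for curves\\ that separate the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeros of non-hermitian orthogonal polynomials with varying weights follow the equilibrium measure of a symmetric curve, provided that its support has connected complement. We determine what happens without this hypothesis. Every limit distribution of the zeros has the equilibrium measure as its balayage. For analytic weights the classical conclusion holds unless the components of the complement can be coloured like a chessboard, and we characterize the supports on which it can fail. As an application, results on Laguerre polynomials with large negative parameters are extended to general polynomial potentials.
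\end{abstract}

\section{Introduction}

For every $\alpha\in\C$, the Laguerre polynomial $L_n^{(\alpha)}$ satisfies
\begin{equation}\label{laguerre}
\int_\Sigma L_n^{(\alpha)}(z)\,z^k\,z^{\alpha}e^{-z}\,dz=0,\qquad k=0,\dots,n-1 .
\end{equation}
Here $0<\arg z<2\pi$, and $\Sigma$ comes from $+\infty$ above the positive semiaxis, turns around the origin and goes back below it (see \cite{KM01}). Since the contour can be moved freely, such relations do not immediately locate the zeros. The basic tool for doing so is the theorem of H.~Stahl \cite{Stahl} and A.~A.~Gonchar and E.~A.~Rakhmanov \cite[Theorem 3]{GR}; see \cite{MR} for a survey. Suppose that the contour has been moved to a curve which is symmetric in the external field of the weight, and that \emph{the support of its equilibrium measure has connected complement}. Then the zeros are asymptotically distributed according to that measure.

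The hypothesis in italics already fails for the classical families. Consider $L_n^{(\alpha_n)}(nz)$ with $\alpha_n/n\to A$. The case $A<-1$ was deduced from the theorem above in \cite{MMO}. For $-1<A<0$, Kuijlaars and McLaughlin \cite{KM04} showed by Riemann--Hilbert analysis that the zeros generally fill an interval and a closed loop. The loop depends on the exponential rate at which $\alpha_n$ approaches the integers. Loops also occur for Jacobi polynomials \cite{MO}. For $A=-1$, D\'{\i}az Mendoza and Orive \cite{DO} found that the limit sets are the curves
\begin{equation}\label{szego}
\Gamma_r=\{z:\ |ze^{1-z}|=e^{-r},\ |z|\le1\},\qquad 0\le r\le\infty,
\end{equation}
of which $\Gamma_0$ is the Szeg\H{o} curve \cite{Szego}. Their proof combines an explicit integral representation with the theory of asymptotically extremal polynomials \cite{MS}. They pointed out that the conclusion of Stahl, Gonchar and Rakhmanov remains true in their case, although the theorem does not apply. In a related direction, Buslaev \cite{Buslaev} treated certain separating sets that arise in multipoint Pad\'e approximation of piecewise analytic functions. We know of no general theorem that covers the loops above.

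The hypothesis cannot simply be deleted. For $r<\infty$, the curve $\Gamma_r$ is symmetric in the field $\frac12(\log|z|+\Re z)$, see \cite{DO}. The weights $z^{-n}e^{-nz}$ and $z^{-n-1}e^{-nz}$ on $\Gamma_r$ both produce this field, and their orthogonal polynomials are
\begin{equation}\label{example}
z^n\qquad\text{and}\qquad\sum_{k=0}^n\frac{(nz)^k}{k!}.
\end{equation}
For $r>0$, neither sequence has its zeros near $\Gamma_r$.

In this paper the theorem is extended to supports with an arbitrary complement. A balayage form of the conclusion always survives. For analytic weights the conclusion itself survives, unless the components of the complement admit a two-colouring; one free endpoint anywhere on the support rules this out. The proof rests on a single fact: after normalization, the larger of the polynomial and its function of the second kind has a subharmonic $n$-th root limit across the curve. This also gives a short proof of the classical statement.

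Several ingredients come from earlier work. Using the symmetry to make an integrand positive is the idea of \cite{Stahl,GR}. The jump relation between a polynomial and its function of the second kind underlies the Riemann--Hilbert method \cite{FIK}. A maximum principle for the continued remainder was used by Suetin \cite{Suetin} to prove Stahl's theorem for a generic class of algebraic functions; see also \cite{Nuttall}.

The results are stated in sect.~2. Functions of the second kind and the key lemmas are presented in sect.~3, and sect.~4 contains the proofs.

\section{Main Results}

Let $F\subset\C$ be closed, and let $E\subset F$ be a closed set of zero logarithmic capacity. The points of $F\setminus E$ are called \emph{regular}. Near each of them, $F$ is assumed to be an oriented analytic arc. We consider weights $w_n$ on $F$ with the following properties.
\begin{itemize}
\item[(W1)] In a neighbourhood of each regular point, $w_n=\Phi_n\rho$. Here $\rho$ is a non-vanishing H\"older continuous function on the arc, independent of $n$. The $\Phi_n$ are holomorphic in the neighbourhood, and $\frac1n\log|\Phi_n|$ converges there uniformly to a harmonic function $-2\varphi$.
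\item[(W2)] $\int_F(1+|t|)^{2n}|w_n(t)|\,|dt|\le C^n$ for some constant $C$.
\end{itemize}
The weights are \emph{analytic} if one can take $\rho=1$. The external field $\varphi$ may be given by unrelated functions on different arcs. This is what happens in \eqref{laguerre} when $\alpha$ is exponentially close to an integer.

Let $Q_n\not\equiv0$ be any polynomials of degree at most $n$ such that
\begin{equation}\label{orth}
\int_FQ_n(t)\,t^k\,w_n(t)\,dt=0,\qquad k=0,\dots,n-1,
\end{equation}
and let
\[
R_n(z)=\frac1{2\pi i}\int_F\frac{Q_n(t)w_n(t)}{t-z}\,dt
\]
be the functions of the second kind. We denote by $\nu_n$ the unit zero counting measure of $Q_n$ on $\overline\C$, with $n-\deg Q_n$ zeros placed at infinity.

As usual, $V^\lambda(z)=-\int\log|z-t|\,d\lambda(t)$. For a measure on $\overline\C$ we use instead
\[
\widetilde V^\mu(z)=\int\log\frac{\max(1,|t|)}{|z-t|}\,d\mu(t),
\]
which differs from $V^\mu$ by a constant when $\supp\mu$ is bounded. Throughout, $F$ is assumed to be symmetric in the field $\varphi$, in the following sense.
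\begin{itemize}
\item[(S)] There are a unit measure $\lambda$, with compact support $S\subset F$ and locally bounded potential, and a constant $\ell$, such that $h=V^\lambda+\varphi-\ell$ satisfies
\[
h=0\ \text{ on } S\setminus E,\qquad h>0\ \text{ on } F\setminus(S\cup E).
\]
Near each point of $S\setminus E$ the sets $S$ and $F$ coincide, and the normal derivatives of $h$ from the two sides of the arc are equal.
\end{itemize}
Thus $\lambda$ is the equilibrium measure of $F$ in the field $\varphi$. The classical conclusion consists of the two statements
\begin{gather}
\nu_n\longrightarrow\lambda\quad\text{in the weak-* sense},\label{zeros}\\
|R_n/Q_n|^{1/n}\longrightarrow e^{2(V^\lambda-\ell)}\quad\text{in capacity on compact subsets of }\C\setminus F.\label{error}
\end{gather}

\begin{definition}
A \emph{face} is a component of $\C\setminus S$. Two faces, possibly equal, are \emph{adjacent} if they lie on the two sides of an arc of $S\setminus E$. A \emph{two-colouring} paints every face black or white so that adjacent faces have different colours.
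\end{definition}

\begin{theorem}\label{thm:balayage}
Let $\mu$ be a weak-* limit point of $\{\nu_n\}$. There is a constant $c$ such that
\begin{equation}\label{balayage}
\widetilde V^\mu\ge V^\lambda+c\ \text{ in }\C,\qquad \widetilde V^\mu=V^\lambda+c\ \text{ on }S\setminus E .
\end{equation}
In each face the inequality is either an identity or strict everywhere; in the second case we call the face \emph{anomalous}. Anomalous faces are never adjacent. If every face is adjacent to itself, then \eqref{zeros} and \eqref{error} hold.
\end{theorem}

The equality in \eqref{balayage} says that $\lambda$ is the balayage of $\mu$ onto $S$ (see \cite{ST}). Only anomalous faces can carry mass of $\mu$, and $\mu=\lambda$ when there are none. The last assertion includes the classical case of a single face.

For analytic weights much more is true. Let us call $z_*\in F\setminus S$ a \emph{saddle} if $F$ is an analytic arc near $z_*$, condition (W1) holds there with $\rho=1$, and $h(z_*)=0$, $\nabla h(z_*)=0$. By (S), saddles are listed in $E$.

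\begin{theorem}\label{thm:main}
Suppose that the weights are analytic.
\begin{itemize}
\item[(a)] If the faces admit no two-colouring, then \eqref{zeros} and \eqref{error} hold.
\item[(b)] If $\mu\ne\lambda$ is a limit point of $\{\nu_n\}$, then there is a two-colouring whose black faces are exactly the anomalous ones. No white face of this colouring contains a saddle.
\end{itemize}
\end{theorem}

\begin{remark}
When $S$ is a finite graph, a two-colouring exists if and only if all its vertices have even degree. So a single endpoint or triple point gives \eqref{zeros}, no matter how many loops $S$ has or how they are nested.
\end{remark}

The next result shows that the exception is real. For a field which is harmonic near the support, it tells exactly when the exception occurs.

\begin{theorem}\label{thm:sharp}
Suppose that $F=S$, that $\varphi$ is harmonic in a neighbourhood of the whole of $S$, and that \textup{(S)} holds. For a given two-colouring, the following are equivalent:
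\begin{itemize}
\item[(a)] there are analytic weights with external field $\varphi$, and polynomials satisfying \eqref{orth}, such that $\{\nu_n\}$ has a limit point whose anomalous faces are the black ones;
\item[(b)] $h<0$ at all points of the black faces which are close enough to $S$.
\end{itemize}
Consequently, \eqref{zeros} holds for all analytic weights with field $\varphi$ if and only if no two-colouring satisfies \textup{(b)}.
\end{theorem}

\begin{remark}
For the curves \eqref{szego} with $0<r<\infty$, both colourings satisfy (b), and the polynomials \eqref{example} realize them. For the Szeg\H{o} curve itself we have $h>0$ on $(1,\infty)$, so only the interior can be anomalous.
\end{remark}

We now return to \eqref{laguerre}. Let $U$ be a non-constant real polynomial with positive leading coefficient, and let $Q_n\not\equiv0$, of degree at most $n$, satisfy
\begin{equation}\label{penner}
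\int_\Sigma Q_n(z)\,z^k\,z^{\alpha_n}e^{-nU(z)}\,dz=0,\qquad k=0,\dots,n-1,
\end{equation}
where $\Sigma$ runs close to the positive semiaxis and $\alpha_n\in\C$. With $\mathbb S_n=\{-1,\dots,-n\}$, assume that
\begin{equation}\label{rates}
\alpha_n/n\to A\in[-1,0),\qquad \dist(\alpha_n,\mathbb S_n)^{1/n}\to e^{-r},\quad 0\le r<\infty .
\end{equation}
Let $\sigma$ be the equilibrium measure of mass $1+A$ on $(0,\infty)$ in the field $\frac12(U(x)+A\log x)$; for $A=-1$ we put $\sigma=0$. Define
\[
H(z)=V^\sigma(z)+\tfrac12\bigl(\Re U(z)+A\log|z|\bigr)-\ell_0,
\]
where $\ell_0$ is chosen so that $\min_{x>0}H(x)=0$. Let $G_r$ be the component of $\{H>r/2\}$ which contains the origin.

\begin{theorem}\label{thm:penner}
Assume \eqref{rates} with $(A,r)\neq(-1,0)$, and suppose that $G_r$ is a bounded Jordan domain, as it is for all large $r$. Then
\[
\nu_n\longrightarrow\sigma+|A|\,\mu_r,
\]
where $\mu_r$ is the balayage of $\delta_0$ from $G_r$ onto $\partial G_r$.
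\end{theorem}

\begin{remark}
For $U(z)=z$ these are the limits found in \cite{KM04} when $A>-1$, and in \cite{DO} when $A=-1$; in the latter case $\partial G_r=\Gamma_r$. For general $U$ the support of $\sigma$ may have several components, and its density may degenerate in any way. The cases $r=\infty$ and $(A,r)=(-1,0)$, which those papers also treat for Laguerre polynomials, are not covered here. Note also that in Theorems \ref{thm:balayage}--\ref{thm:sharp}, as in \cite{GR}, the existence of a symmetric curve is a hypothesis.
\end{remark}

\section{On the functions of the second kind}

We normalize $Q_n$ as the product of the factors $(z-t)/\max(1,|t|)$ over its zeros $t$. Then $|Q_n(z)|\le(1+|z|)^n$. From now on $n$ runs through a subsequence along which $\nu_n\to\mu$, so that
\[
\tfrac1n\log|Q_n|\longrightarrow u:=-\widetilde V^\mu\quad\text{in }L^1_{\rm loc}(\C).
\]
The letter $C$ denotes constants which do not depend on $n$.

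By \eqref{orth},
\begin{equation}\label{shift}
z^kR_n(z)=\frac1{2\pi i}\int_F\frac{t^kQ_n(t)w_n(t)}{t-z}\,dt,\qquad 0\le k\le n .
\end{equation}
Taking $k=0$ and $k=n$, and using (W2), we get
\begin{equation}\label{growth}
|R_n(z)|\le\frac{C^n}{(1+|z|)^n\dist(z,F)} .
\end{equation}
Next, let $\gamma$ be a short arc of $F$ around a regular point, and put $f(z)=\frac1{2\pi i}\int_\gamma\rho(t)(t-z)^{-1}dt$. Near that point $f$ is bounded, and it has continuous boundary values with $f_+-f_-=\rho$. Moreover,
\begin{equation}\label{local}
R_n=Q_n\Phi_nf+P_n,\qquad P_n\ \text{holomorphic},\quad |P_n|\le C^n,
\end{equation}
in a fixed disc around the point. Indeed, $P_n$ is the sum of the integral over $F\setminus\gamma$ and of an integral over $\gamma$ of a difference quotient of $Q_n\Phi_n$.

\begin{remark}
In Theorems \ref{thm:balayage} and \ref{thm:main} the orthogonality is used only through \eqref{growth} and \eqref{local}. In \eqref{growth}, any continuous function on $\C\setminus F$ could replace $1/\dist(z,F)$. Hence the theorems also apply when, as in \cite{GR}, one integrates $\Phi_nf$ over a cycle surrounding a compact $F$. There $f$ is holomorphic off $F$, has a continuous non-vanishing jump at regular points, and may have arbitrary singularities on $E$.
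\end{remark}

For a sequence of functions $g_n$ we write
\[
\ulim g_n(z)=\limsup_{n\to\infty,\ z'\to z}g_n(z').
\]
This function is upper semicontinuous. If it is majorized on a compact set by a continuous function $\psi$, then $g_n\le\psi+o(1)$ uniformly on that set. If the $g_n$ are subharmonic and locally uniformly bounded above, then $\ulim g_n$ is subharmonic or identically $-\infty$. In that case it coincides with the $L^1_{\rm loc}$ limit whenever the latter exists (Hartogs' lemma, see \cite[\S3.2]{Hormander}).

The potential $V^\lambda$ is continuous on $\C\setminus E$, by (S) and the continuity principle. On this set we define
\begin{equation}\label{ab}
a=u+V^\lambda,\qquad b=\ulim\tfrac1n\log|R_n|-V^\lambda+2\ell,\qquad W=\max(a,b).
\end{equation}
These functions are upper semicontinuous and, by \eqref{local}, locally bounded above.

The function $h$ extends harmonically from either side across an arc of $S\setminus E$. The common value of its normal derivatives is $-\pi$ times the density of $\lambda$. The zeros of this density are therefore isolated in $S\setminus E$, and we add them to $E$. Then (S) means that, around each $z_0\in S\setminus E$, there is a conformal coordinate $\zeta=x+iy$ in which $z_0$ is the origin and
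\begin{equation}\label{coordinate}
h=-|y| .
\end{equation}
We take $\{y>0\}$ to be the $+$ side of the arc.

\begin{lemma}\label{lem:local}
Let $z_0\in S\setminus E$, and let $\psi$ be harmonic in a small disc $|\zeta|<\eta_0$, with $W\le\psi$ there. If
\begin{equation}\label{cross}
(b-\psi)(\zeta)+(a-\psi)(\bar\zeta)<0\qquad\text{whenever } y\ne0,
\end{equation}
then $W(z_0)<\psi(z_0)$.
\end{lemma}

\begin{lemma}\label{lem:constant}
The function $W$ is a finite constant. In each face, each of the functions $a-W$ and $b-W$ is either identically zero or everywhere negative, and at least one of them is identically zero.
\end{lemma}

Once Lemma \ref{lem:constant} is proved, we multiply $Q_n$ by $e^{-nW}$, change $u$ accordingly, and assume that $W\equiv0$.

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:local}}

Write $\psi=\Re\Psi$ with $\Psi$ holomorphic. By (W1) the $\Phi_n$ have no zeros for large $n$, so we may define
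\begin{equation}\label{XY}
X_n=Q_n\Phi_n^{1/2}e^{n(\ell-\Psi)},\qquad Y_n=R_n\Phi_n^{-1/2}e^{n(\ell-\Psi)} .
\end{equation}
By \eqref{ab} and \eqref{coordinate},
\begin{equation}\label{sizes}
\ulim\tfrac1n\log|X_n|=a-\psi+|y|,\qquad \ulim\tfrac1n\log|Y_n|=b-\psi-|y| .
\end{equation}
By \eqref{local}, the function $Y_n-X_nf$ is holomorphic, and $Y_{n,+}-Y_{n,-}=\rho X_n$ on the real axis.

Fix $\eta<\eta_0$ so small that $\Re(\rho/\rho(z_0))\ge\frac12$ on $[-\eta,\eta]$. The left side of \eqref{cross} is upper semicontinuous and nowhere positive. Hence, for some $\delta>0$, it is at most $-\delta$ on the part of the circle $|\zeta|=\eta$ where $|y|\ge\eta/2$. Put
\[
\kappa=\frac{\delta}{2\eta^2},\qquad X_n^*(\zeta)=\overline{X_n(\bar\zeta)} .
\]
Cauchy's theorem in the two half-discs gives
\begin{equation}\label{positive}
\int_{-\eta}^{\eta}\rho\,|X_n|^2e^{-\kappa nx^2}\,dx=-\oint_{|\zeta|=\eta}Y_nX_n^*\,e^{-\kappa n\zeta^2}\,d\zeta .
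\end{equation}

In the product $Y_nX_n^*$ the terms $\pm|y|$ of \eqref{sizes} cancel. Where $|y|\ge\eta/2$, the integrand on the right is therefore at most $e^{-n\delta+n\kappa\eta^2+o(n)}=e^{-n\delta/2+o(n)}$. On the rest of the circle $\Re\zeta^2\ge\eta^2/2$, and the integrand is at most $e^{-n\delta/4+o(n)}$. Divide \eqref{positive} by $\rho(z_0)$ and take real parts. Since $\kappa x^2\le\delta/8$ for $|x|\le\eta/2$, we obtain
\begin{equation}\label{L2}
\int_{-\eta/2}^{\eta/2}|X_n|^2\,dx\le e^{-n\delta/8+o(n)} .
\end{equation}

We also have $|X_n|\le e^{n|y|+o(n)}$. Cauchy's estimate on circles of radius $1/n$ gives $|X_n'|\le e^{o(n)}$ on $[-\eta/2,\eta/2]$. Together with \eqref{L2}, this yields $|X_n|\le e^{-n\delta/24+o(n)}$ on that segment. Now apply the two-constants theorem in the upper and lower half-discs. It provides $\delta'>0$ and a fixed disc around the origin in which $|X_n|\le e^{-n\delta'}$ for large $n$.

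In this disc $f$ is bounded, so \eqref{sizes} implies
\[
\ulim\tfrac1n\log|Y_n-X_nf|\le\max(-|y|,-\delta').
\]
The left side is subharmonic or $-\infty$. By the mean value inequality it is negative at the origin. Hence both upper limits in \eqref{sizes} are negative at $\zeta=0$, which is the assertion. \qed

\subsection{Proof of Lemma \ref{lem:constant}}

We first show that $W$ is subharmonic in $\C\setminus E$. This is clear off $F$. Near a regular point of $F\setminus S$, the function
\[
p=\ulim\tfrac1n\log|P_n|-V^\lambda+2\ell
\]
is subharmonic or $-\infty$. With the same normalization, $Q_n\Phi_n$ has upper limit $a-2h$. Thus \eqref{local} gives
\begin{equation}\label{off}
\max(b,\,a-2h)=\max(p,\,a-2h).
\end{equation}
Since $h>0$ there, $W=\max(a,p)$ is subharmonic near the point.

Suppose now that $W$ is not subharmonic in $\C\setminus E$. Then there are a closed disc in $\C\setminus E$ and a harmonic function $\psi_0$ which majorizes $W$ on its boundary but not inside. For small $\varepsilon>0$, the function $W-\psi_0+\varepsilon|z|^2$ has a finite maximum at an interior point $z_0$. Note that $|z|^2-|z-z_0|^2$ is harmonic. We thus obtain a harmonic function $\psi$ with
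\[
W(z_0)=\psi(z_0),\qquad W<\psi\ \text{ in a punctured neighbourhood of }z_0 .
\]
By the previous paragraph and the maximum principle, $z_0\in S\setminus E$. But then \eqref{cross} holds, and Lemma \ref{lem:local} gives a contradiction.

Next, $u\le\log(1+|z|)$, and $V^\lambda+\log(1+|z|)$ is bounded. Together with \eqref{growth}, this shows that $W$ is bounded above on $\C\setminus F$. Since $F$ has zero area, the same bound holds on $\C\setminus E$. A closed set of zero capacity is removable for subharmonic functions which are bounded above. By Liouville's theorem, $W$ is constant. It is finite because $u\not\equiv-\infty$.

Finally, let $D$ be a face; the set $D\setminus E$ is connected. The assertion about $a$ is the maximum principle. The set $\{b=W\}$ is closed in $D\setminus E$ by semicontinuity, and it is open off $F$ by the maximum principle. Near a regular point of $F\cap D$ we have $a-2h<W$. By \eqref{off}, $p\le W$ and $\{b=W\}=\{p=W\}$ there, so the set is open near that point too. Hence it is empty or the whole of $D\setminus E$. Since $\max(a,b)=W$, the functions $a$ and $b$ cannot both be smaller than $W$ in $D$. \qed

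\subsection{Proof of Theorem \ref{thm:balayage}}

Recall that now $W\equiv0$. Let $z_0\in S\setminus E$, and let $D_+$ and $D_-$ be the faces on the two sides of the arc. Apply Lemma \ref{lem:local} with $\psi=0$. Its conclusion is false, so there is a non-real $\zeta$ with $b(\zeta)=a(\bar\zeta)=0$. By Lemma \ref{lem:constant},
\begin{equation}\label{rule}
b\equiv0\text{ in }D_+\text{ and }a\equiv0\text{ in }D_-,\qquad\text{or}\qquad b\equiv0\text{ in }D_-\text{ and }a\equiv0\text{ in }D_+ .
\end{equation}
In particular $a\equiv0$ on at least one side, and $a(z_0)=0$ by semicontinuity. The inequality $u\le-V^\lambda$ between subharmonic functions holds off $E$, hence everywhere. This proves \eqref{balayage}. The anomalous faces are those in which $a<0$, and by \eqref{rule} no two of them are adjacent.

If every face is adjacent to itself, then \eqref{rule} gives
\begin{equation}\label{all}
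a\equiv b\equiv0\quad\text{in all faces}.
\end{equation}
It remains to see that if \eqref{all} holds for every subsequence under consideration, then \eqref{zeros} and \eqref{error} follow. First, $u=-V^\lambda$, so $\mu=\lambda$; this gives \eqref{zeros}. Second, from any subsequence we can extract one along which $\frac1n\log|R_n|$ converges in $L^1_{\rm loc}(\C\setminus F)$. By \eqref{all} the limit is $V^\lambda-2\ell$. The limits of $\frac1n\log|Q_n|$ and $\frac1n\log|R_n|$ are harmonic off $F$. Hence $Q_n$ and $R_n$ have $o(n)$ zeros on each compact subset of $\C\setminus F$. After these zeros are divided out the convergence is locally uniform, and Cartan's lemma gives \eqref{error}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Crossing the support}

Let $z_0$ and $D_\pm$ be as before, and define $X_n$, $Y_n$ by \eqref{XY} with $\Psi=0$. Since $\rho=1$, the restriction of $Y_n$ to $\{y>0\}$ extends to a holomorphic function $Y_n^+$ in a full disc around $z_0$. For $y<0$ it is given by $Y_n^+=Y_n+X_n$. The function
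\[
\beta=\ulim\tfrac1n\log|Y_n^+|+y
\]
is subharmonic or $-\infty$ in this disc. By \eqref{sizes}, $\beta=b$ for $y>0$, while
\[
\beta\le\max(a,\,b-2|y|),\qquad a\le\max(\beta,\,b-2|y|)\qquad\text{for } y<0 .
\]
Thus $\beta\le0$ in the disc. Since $b-2|y|<0$, at a point with $y<0$ we have $\beta=0$ if and only if $a=0$. By the maximum principle, $\beta$ is identically zero or everywhere negative. Therefore
\begin{equation}\label{rule2}
b\equiv0\ \text{ in }D_+\quad\Longleftrightarrow\quad a\equiv0\ \text{ in }D_- ,
\end{equation}
and the same holds with the two sides interchanged.

Call a face \emph{white} if $a\equiv0$ and $b<0$ in it, \emph{black} if $a<0$ and $b\equiv0$, and \emph{neutral} if $a\equiv b\equiv0$. By Lemma \ref{lem:constant} there is no other case. By \eqref{rule2}, the neighbours of a black face are white, those of a white face are black, and those of a neutral face are neutral. Since $\C\setminus E$ is connected, any two faces are joined by a chain of adjacent ones. So either \eqref{all} holds, or we have a two-colouring in which the black faces are the anomalous ones. This proves (a) and the first part of (b).

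\subsubsection{Saddles}

Suppose that a saddle $z_*$ lies in a white face. The restrictions of $R_n$ to the two sides of $F$ extend to holomorphic functions $R_n^\pm$ near $z_*$, and $R_n^+-R_n^-=Q_n\Phi_n$. Let
\[
\beta_\pm=\ulim\tfrac1n\log|R_n^\pm|-V^\lambda+2\ell .
\]
On the $+$ side, $\beta_+=b<0$. By Hopf's lemma, $\beta_+(z)\le-c_1|z-z_*|$, with $c_1>0$, in a small sector on that side with vertex $z_*$. On the $-$ side,
\[
\beta_+\le\max(b,\,-2h)\le C|z-z_*|^2 .
\]
Hence the mean value of $\beta_+$ over a small circle centred at $z_*$ is negative, and $\beta_+(z_*)<0$. In the same way $\beta_-(z_*)<0$. On the other hand, $u+V^\lambda\equiv0$ near $z_*$. The relation $R_n^+-R_n^-=Q_n\Phi_n$ then gives
\[
0=-2h(z_*)\le\max\bigl(\beta_+(z_*),\beta_-(z_*)\bigr),
\]
a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Near $S$, put $\tilde h=h$ in the black faces, $\tilde h=-h$ in the white ones, and $\tilde h=0$ on $S\setminus E$. By \eqref{coordinate}, this function is harmonic off $E$. It is bounded, so it extends harmonically to a neighbourhood of $S$. It vanishes on $S$, because $\lambda(E)=0$ and so the regular points are dense in $S$.

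If $\tilde h$ vanishes to order $k$ at $z_0\in S$, its zero set near $z_0$ consists of $2k$ arcs which issue from $z_0$ at equal angles. Each of them either lies in $S$ or meets $S$ only at $z_0$. Otherwise the two sides of a regular arc would belong to the same face. In particular, $S$ is a finite union of analytic arcs. We shall use the function
\begin{equation}\label{u0}
u_0=\varphi-\ell+\tilde h=\begin{cases}-V^\lambda&\text{in the white faces},\\ -V^\lambda+2h&\text{in the black faces},\end{cases}
\end{equation}
which is harmonic near $S$.

\subsubsection{Proof that (a) implies (b)}

The function $u-u_0$ is subharmonic near $S$. It vanishes in the white faces and equals $a-2h$ in the black ones. Every $z_0\in S$ lies in the closure of a white face, so $(u-u_0)(z_0)\ge0$. Since $a\le0$, the mean value inequality gives, with $k$ as above,
\begin{equation}\label{mean}
\int_0^{2\pi}|a(z_0+te^{i\theta})|\,d\theta\le Ct^k\qquad\text{for small }t>0 .
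\end{equation}

Suppose that one of the $2k$ arcs lies, apart from $z_0$, in a black face. Then this face contains a small closed sector of opening $3\pi/(2k)$, with its vertex $z_0$ removed. In it $a$ is subharmonic and negative. Measuring $\theta$ from the bisector, the maximum principle gives
\[
a\le-c_1t^{2k/3}\cos(2k\theta/3)
\]
for some $c_1>0$. This contradicts \eqref{mean}.

Hence the black region near $z_0$ is a union of sectors between consecutive arcs, each of them bounded by arcs of $S$. In such a sector $h$ has no zeros, and by \eqref{coordinate} it is negative next to the sides. So $h<0$ in the sector, and (b) follows by compactness.

\subsubsection{Proof that (b) implies (a)}

Choose a small neighbourhood $\Omega$ of $S$ such that $h<0$ on the black part of $\overline\Omega$. Take $\varepsilon>0$ with $h<-\varepsilon$ on the black part of $\partial\Omega$. Define
\[
u=-V^\lambda+\begin{cases}0&\text{on $S$ and in the white faces},\\ 2\max(h,-\varepsilon)&\text{in the black part of }\Omega,\\ -2\varepsilon&\text{in the rest of the black faces}.\end{cases}
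\]
Near $S$ we have $u=u_0$. Thus $u$ is subharmonic in $\C$, harmonic near $S$, and equal to $\log|z|+O(1)$ at infinity. Its Riesz measure $\mu$ is a unit measure with compact support disjoint from $S$. Take polynomials $Q_n$ of degree $n$, with zeros on $\supp\mu$ and $\nu_n\to\mu$. We normalize them so that $\frac1n\log|Q_n|\to u$ uniformly near $S$.

By \eqref{u0}, the function $v=u_0-2\varphi$ equals $V^\lambda-2\ell$ on the black side of $S$. It therefore extends harmonically to a neighbourhood of the closure of the black region. We may take this neighbourhood to have finitely many components, each finitely connected. On each component write
\[
v=\Re g+\sum_jc_j\log|z-z_j|,\]
with $g$ holomorphic and the $z_j$ outside the component. Set $T_n=e^{ng}\prod_j(z-z_j)^{k_j}$, with integers $k_j=nc_j+O(1)$. If the unbounded face is black, then on its component $g$ is bounded at infinity and $\sum c_j=-1$. There we choose the $k_j$ with $\sum k_j\le-n-1$.

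Orient $S$ as the boundary of the black region, and let $w_n=T_n/Q_n$. These weights are holomorphic near $S$, and $\frac1n\log|w_n|\to v-u_0=-2\varphi$ uniformly there. By Cauchy's theorem in the black faces,
\[
\int_SQ_nt^kw_n\,dt=\int_ST_nt^k\,dt=0,\qquad k=0,\dots,n-1 .
\]
Since $u+V^\lambda$ is negative exactly in the black faces, (a) holds. The last assertion of the theorem now follows from Theorem \ref{thm:main}(b). \qed

\subsection{Proof of Theorem \ref{thm:penner}}

\subsubsection{The symmetric curve}

The domain $G_r$ is symmetric with respect to the real axis, so its boundary meets $(0,\infty)$ at a single point $x_0$. We deform $\Sigma$ onto $F=\partial G_r\cup[x_0,\infty)$. Then \eqref{penner} becomes \eqref{orth}, with
\[
w_n=z^{\alpha_n}e^{-nU}\ \text{ on }\partial G_r,\qquad w_n=(e^{2\pi i\alpha_n}-1)\,z^{\alpha_n}e^{-nU}\ \text{ on }(x_0,\infty).
\]
By \eqref{rates}, $|e^{2\pi i\alpha_n}-1|^{1/n}\to e^{-r}$. The weights are thus analytic and satisfy (W1) and (W2). The field is $\varphi=\frac12(\Re U-A\log|z|)$ along $\partial G_r$, and the same function plus $r/2$ along $(x_0,\infty)$.

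Since $H=0$ on $\supp\sigma$, we have $\supp\sigma\subset[x_0,\infty)$. Let $g$ be the Green function of $G_r$ with pole at $0$, extended by zero outside $G_r$. Then $H-r/2=\frac12|A|g$ in $G_r$, and $V^{\mu_r}=-\log|z|-g$. Put
\[
\lambda=\sigma+|A|\mu_r,\qquad \ell=\ell_0+r/2 .
\]
A direct substitution gives $h=-|H-r/2|$ near the points of $\partial G_r\setminus\{x_0\}$ where $\nabla H\ne0$. It also gives $h=H$ near $(x_0,\infty)$, and $H(\bar z)=H(z)$.

The equilibrium measure in a real analytic field is supported on finitely many intervals \cite{DKM}. So (S) holds if $E$ is the following closed countable set: the point $x_0$, the critical points of $H$ on $\partial G_r$, the endpoints of $\supp\sigma$, and the zeros of $H$ in $(x_0,\infty)\setminus\supp\sigma$.

If $A>-1$, the unbounded face lies on both sides of $\supp\sigma$. There is no two-colouring, and Theorem \ref{thm:main}(a) finishes the proof.

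\subsubsection{The case $A=-1$}

Now $r>0$ and $S=\partial G_r$. It is enough to show that the unbounded face is neither white nor black, for any subsequence. The minimum of $H$ on $(0,\infty)$ is attained at some $x_*>x_0$. This point is a saddle, so the unbounded face is not white.

Suppose that it is black. By \eqref{rates} we have $\alpha_n=-k_n+\varepsilon_n$, where $k_n\le n$ are integers, $k_n/n\to1$ and $|\varepsilon_n|^{1/n}\to e^{-r}$. Use \eqref{shift} with $k=k_n$, and collapse the loop onto $[0,x_0]$. For $z$ outside $\overline{G_r}\cup[0,\infty)$ this gives
\[
z^{k_n}R_n(z)=\frac{e^{2\pi i\varepsilon_n}-1}{2\pi i}\int_0^\infty\frac{Q_n(x)\,x^{\varepsilon_n}e^{-nU(x)}}{x-z}\,dx .
\]
We have $|Q_n(x)|\le C^n(1+x)^n$, so the part of the integral far from the origin is negligible. Since $V^\lambda(z)=-\log|z|$ and $2\ell-r=2\ell_0$, Hartogs' lemma yields
\[
b(z)\le 2\ell_0+\max_{x\ge0}\,\bigl(u(x)-U(x)\bigr)=\max_{x\ge0}\,(a+g-2H)(x),
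\]
where $a=u+V^\lambda$ on the whole semiaxis.

On $[0,x_0]$ we have $g-2H=-r$ and $a\le0$. On $(x_0,\infty)$ we have $g=0$, $H\ge0$ and $a<0$, and $H\to\infty$ at infinity. The function being maximized is upper semicontinuous, so its maximum is negative. Thus $b(z)<0$, which is impossible in a black face. Hence \eqref{all} holds, and $\nu_n\to\lambda=\mu_r$. \qed

\end{document}
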